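\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Picard Groups of Quot Schemes via Torsion Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc Q$ be the Quot scheme of rank $k$, degree $d$ quotients of a
vector bundle of rank $r$ on a smooth complex projective curve $C$.
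We give a short proof of the theorem of Gangopadhyay and Sebastian that
$\Pic(\mc Q)\cong\Pic(\Pic^0(C))\times\Z\times\Z$ for $d\gg0$.
The proof works in every genus and for all $1\leqslant k\leqslant r-2$,
gives generators, and makes no use of stable bundles or their moduli.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected projective curve $C$ of genus $g\geqslant0$ over
$\C$, and a vector bundle $E$ on $C$ of rank $r$ and degree $e$. We study
the scheme
\begin{equation}\label{def Q}
\mc Q:=\Quot(E,k,d)\,,\qquad 1\leqslant k\leqslant r-2\,,
\end{equation}
whose points are the exact sequences $0\to K\to E\to F\to0$ with $F$ of
rank $k$ and degree $d$.

For trivial $E$, the Picard group of $\mc Q$ was found by Str{\o}mme
\cite{Str} when $g=0$. In higher genus and for $d\gg0$, irreducibility is
due to Bertram, Daskalopoulos and Wentworth \cite{BDW}, and the divisor
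class group to Hern\'andez and Ortega \cite{HO}. For arbitrary $E$ and
$d\gg0$, Popa and Roth \cite{PR} showed that $\mc Q$ is irreducible and
generically smooth. Gangopadhyay and Sebastian then obtained
$\Pic(\mc Q)\cong\Pic(\Pic^0(C))\times\Z\times\Z$ when $k\geqslant2$ and
$g\geqslant3$, when $k\geqslant3$ and $g=2$, and when $k=1$ and
$g\geqslant1$ \cite[Theorems 1.2 and 9.1]{GS}. Their proof rests on the
results of \cite{PR}, on Grothendieck's factoriality theorem for complete
intersections and, for $k\geqslant2$, on the theorem of Drezet and
Narasimhan \cite{DN} on the Picard group of the moduli space of bundles.
Gangopadhyay and Ito \cite{GI} have since built on \cite{GS} to describe
the birational geometry of $\mc Q$ for all $g\geqslant2$.

We give a proof that needs none of these three ingredients and treats all
$g$ and $k$ at once. Let $\det:\mc Q\to\Pic^d(C)$ be the map $F\mapsto\det F$.
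Fix a point $P\in C$, let $\mc K$ be the universal kernel on $C\times\mc Q$,
and put
$$\alpha:=\det(\mc K\vert_{P\times\mc Q})\,,\qquad
\lambda:=\det Rp_{2*}\mc K\,.$$

\begin{theorem}[Theorem \ref{main}]
For $d\gg0$, the scheme $\mc Q$ is an integral, normal, locally factorial
local complete intersection, and
$$\Pic(\mc Q)={\det}^*\Pic(\Pic^d(C))\oplus\Z\alpha\oplus\Z\lambda
\cong\Pic(\Pic^0(C))\times\Z\times\Z\,.$$
\end{theorem}

The method also gives the companion results of \cite{GS} on the scheme
theoretic fibers $\mc Q_L$ of $\det$.

\begin{theorem}[Theorem \ref{main L}]
For $d\gg0$, the map $\det$ is flat, every $\mc Q_L$ is an integral, normal,
locally factorial local complete intersection, and
$\Pic(\mc Q_L)=\Z\alpha\oplus\Z\lambda\cong\Z\times\Z$.
\end{theorem}

Here is the argument. Choose any subbundle $W\subset E$ of rank $k$.
A kernel $K$ with $K\cap W=0$ projects to a subsheaf of finite colength in
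$V=E/W$. When $\Ext^1(K,W)=0$, the lifts of this subsheaf to $E$ form an
affine space. So an open subset of $\mc Q$ is an affine bundle over an open
subset of a Quot scheme $X$ of torsion quotients of $V$. Both complements
have codimension at least $d$ minus a constant. Repeating the construction
with a line subbundle of $V$ shows that $X$ is, away from one prime divisor,
an affine bundle over a symmetric power of $C$. This determines $\Pic(X)$.
Its generators are built from the universal kernel, so they are defined on
all of $\mc Q$, and this deals with the singularities. The affine bundles and
the dimension estimates all come from Lemma \ref{strata}.

The closest earlier work is \cite{HO}, to which the idea of reducing to
quotients of rank zero belongs. (We take this from its abstract and have not
compared the arguments in detail.) That paper concerns Weil divisors and
trivial $E$. Here we must also allow $E$ to be a nonsplit extension, so that
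lifts can be obstructed, and show that Weil divisors are Cartier. For split
bundles, the strata of Lemma \ref{strata} are the attracting sets of a torus
action, familiar from \cite{Str} and \cite{Bifet}. The group $\Pic(X)$ is
known \cite[\S3]{GS-nef}, and our test curve $\ell$ appears there too.
Lemma \ref{bound} is a weak form of \cite[Theorem 4.1]{PR}. We prove both of
these results, as each takes only a few lines.

\section{Preliminaries}

Schemes are of finite type over $\C$, points are closed, and
$\dim\emptyset=-\infty$. A point of a Quot scheme is named by its kernel $K$.
The universal kernel and quotient are $\mc K$ and $\mc F$, and $p_1,p_2$ are
the projections from a product $C\times Y$. The space $\mb P(G)$ parametrizes
rank one quotients of $G$. We write
$\chi(K,F)=\dim\Hom(K,F)-\dim\Ext^1(K,F)$. The symbol $O(1)$ denotes a
quantity bounded in terms of $C$ and the fixed bundles, independently of the
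degrees of the quotients.

A subsheaf $K$ of a bundle $G$ has $\chi(K)\leqslant h^0(G)$. Hence the degrees
of subsheaves of $G$ are bounded above, and those of quotients are bounded
below. We use three further standard facts.

\begin{itemize}
\item[(A)] At a point $0\to K\to G\to F\to0$, a Quot scheme of $G$ has dimension
at least $\chi(K,F)$. If equality holds, it is a local complete intersection
there. If $\Ext^1(K,F)=0$, it is smooth there, of dimension $\chi(K,F)$
\cite[Proposition 2.2.8]{HL}. In particular, $\Quot(G,0,j)$ is smooth of pure
dimension $j\rk G$.

\item[(B)] An \emph{affine bundle} means a Zariski torsor under a vector bundle.
It is the complement of a relative hyperplane in a projective bundle. Over a
smooth variety, pullback therefore identifies the Picard groups of the base
and the total space.

\item[(C)] Let $Z$ be an equidimensional local complete intersection, and $U$
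a smooth irreducible open subscheme with $\dim(Z\setminus U)\leqslant\dim Z-2$.
By Serre's criterion $Z$ is integral and normal, so
$\Pic(Z)\subset\Cl(Z)=\Pic(U)$. If this inclusion is an equality, then $Z$ is
locally factorial.
\end{itemize}

Let $0\to G'\to G\to G''\to0$ be an exact sequence of vector bundles on $C$.
For $K\subset G$, let $K'=K\cap G'$ and let $K''$ be the image of $K$ in $G''$.
Then $F=G/K$ is an extension of $F'':=G''/K''$ by $F':=G'/K'$. The flattening
stratification \cite[Lecture 8]{Mum} of
$\mc F'':={\rm coker}(p_1^*G'\to\mc F)$ divides $\Quot(G,a,b)$ into finitely
many locally closed subschemes, according to the rank $a''$ and degree $b''$
of $F''$. We call these the \emph{strata defined by $G'$}. Put $a'=a-a''$ and
$b'=b-b''$.

\begin{lemma}\label{strata}
On a stratum $S$, the rule $K\mapsto(K',K'')$ defines a morphism
$$\pi:S\longrightarrow\Quot(G',a',b')\times\Quot(G'',a'',b'')\,.$$
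\begin{enumerate}
\item Its fibers have dimension at most $\chi(K'',F')+\dim\Ext^1(G'',G')$.
\item Over the open set where $\Ext^1(K'',F')=0$, it is an affine bundle of
rank $\chi(K'',F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $T$-point of $S$ is a $T$-flat quotient $\mc F$ of $p_1^*G$ for which
$\mc F''$ is $T$-flat with the given invariants. Then
$\mc F'=\ker(\mc F\to\mc F'')$ is a $T$-flat quotient of $p_1^*G'$. This
defines $\pi$.

Conversely, take a $T$-point $(\mc K',\mc K'')$ of the product. The preimage
$\mc G$ of $\mc K''$ in $p_1^*G/\mc K'$ is an extension
\begin{equation}\label{extension}
0\longrightarrow\mc F'\longrightarrow\mc G\longrightarrow\mc K''\longrightarrow0\,.
\end{equation}
Subsheaves $\mc K\subset p_1^*G$ inducing $(\mc K',\mc K'')$ correspond to
splittings of \eqref{extension}, via $\mc K\mapsto\mc K/\mc K'$. For each of
them, $p_1^*G/\mc K$ is $T$-flat, being an extension of $\mc F''$ by $\mc F'$.
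So $\pi$ represents the functor of splittings.

In particular, a nonempty fiber is an affine space under $\Hom(K'',F')$.
Since $\Ext^2$ vanishes on a curve, the map $\Ext^1(G'',G')\to\Ext^1(K'',F')$
is surjective. This gives (1).

The sheaf $\mc K''$ is locally free, so $\mc H=\mc K''^\vee\otimes\mc F'$ is flat
over the base. Where $\Ext^1(K'',F')=0$, we have $R^1p_{2*}\mc H=0$, and
$p_{2*}\mc H$ is a vector bundle compatible with base change. Thus
\eqref{extension} splits over affine open subsets of this locus, and the
splittings form a torsor under $p_{2*}\mc H$. This gives (2).
\end{proof}

\section{Quot schemes of torsion quotients}

Fix a subbundle $W\subset E$ of rank $k$, and set
$$V:=E/W\,,\qquad n:=r-k\geqslant2\,,\qquad m:=d-\deg W\,,\qquad
X:=\Quot(V,0,m)\,.$$
From now on $d$ is large enough that $m\geqslant3g+2$. Write $J:=\Pic^d(C)$.

The kernels parametrized by $X$, like those parametrized by $\mc Q$, have rank
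$n$ and degree $e-d$. Any family $\mc K$ of such bundles on $C\times Y$ defines
a morphism $\det:Y\to J$, $K\mapsto\det E\otimes(\det K)^{-1}$. It also defines
$\alpha=\det(\mc K\vert_{P\times Y})$ and the determinant of cohomology
$\lambda=\det Rp_{2*}\mc K$, see \cite[\S2.1]{HL}. We obtain a homomorphism
\begin{equation}\label{Phi}
\Phi_Y:\Pic(J)\times\Z\times\Z\longrightarrow\Pic(Y)\,,\qquad
(N,u,v)\longmapsto{\det}^*N\otimes\alpha^u\otimes\lambda^v\,,
\end{equation}
which is compatible with pullback of families.

Let $M\subset V$ be any line subbundle. For $0\leqslant j\leqslant m$, let
$X_j\subset X$ be the stratum defined by $M$ on which $M/(K\cap M)$ has length
$m-j$. The stratum $X_0$ is the open subscheme where $M$ surjects onto $V/K$.

\begin{lemma}\label{X_j}
The stratum $X_j$ is an affine bundle over $C^{(m-j)}\times\Quot(V/M,0,j)$ and
has dimension $nm-j$. The strata $X_0$ and $X_1$ are irreducible, and $X$ is a
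smooth variety of dimension $nm$.
\end{lemma}

\begin{proof}
We have $\Quot(M,0,m-j)=C^{(m-j)}$. As $F'$ is torsion, Lemma \ref{strata}(2)
applies everywhere, with rank $(n-1)(m-j)$. By (A),
$$\dim X_j=(m-j)+(n-1)j+(n-1)(m-j)=nm-j\,.$$
For $j=0$ the scheme $\Quot(V/M,0,j)$ is a point, and for $j=1$ it is
$\mb P(V/M)$. So $X_0$ and $X_1$ are irreducible. Since $X$ is smooth of pure
dimension $nm$, the stratum $X_0$ is dense in it.
\end{proof}

\begin{proposition}\label{Pic X}
The map $\Phi_X$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\mc D\subset C\times C^{(m)}$ be the universal divisor. Over $X_0$ the bundle
$\mc K$ is an extension of $V/M$ by $M(-\mc D)$. Hence $\det\vert_{X_0}$ is the
composite
$$X_0\longrightarrow C^{(m)}\longrightarrow J\,,$$
where the second map is $D\mapsto\det W\otimes\mc O_C(D)$, and
$\alpha\vert_{X_0}$ is the pullback of $\mc O(-\mc D)\vert_{P\times C^{(m)}}$.
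The second map is a $\mb P^{m-g}$-bundle, and this line bundle has degree $-1$
on its fibers. By (B), the map
$\Pic(J)\times\Z\to\Pic(X_0)$ given by ${\det}^*$ and $\alpha$ is an isomorphism.
So $\Phi_X$ embeds $\Pic(J)\times\Z\times0$ as a subgroup $H\subset\Pic(X)$ which
restricts isomorphically to $\Pic(X_0)$. The only prime divisor in
$X\setminus X_0$ is $\overline{X_1}$. Therefore $\Pic(X)/H$ is cyclic.

Choose distinct points $x_1,\ldots,x_m$ with $x_1\neq P$, and a one dimensional
quotient of each fiber $V\vert_{x_i}$. Let the quotient at $x_1$ move along a
line $\ell\subset\mb P(V\vert_{x_1})$, which exists as $n\geqslant2$. This embeds
$\ell$ in $X$, with
$$0\longrightarrow\mc K\vert_{C\times\ell}\longrightarrow p_1^*V\longrightarrow
\mc O_{x_1\times\ell}(1)\oplus\bigoplus_{i>1}\mc O_{x_i\times\ell}\longrightarrow0\,.$$
On $\ell$ the map $\det$ is constant, $\alpha$ is trivial, and
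$\lambda\cong\mc O(-1)$. Thus the degree on $\ell$ maps the cyclic group
$\Pic(X)/H$ onto $\Z$, sending $\lambda$ to $-1$. This surjection must be an
isomorphism, and so $\Pic(X)=H\oplus\Z\lambda$.
\end{proof}

\section{The good locus}

The expected dimension of $\mc Q$ is
$$\chi:=\chi(K,F)=rd-ke-kn(g-1)\,.$$
Let $\mc U\subset\mc Q$ be the open subscheme where $K\cap W=0$. Over $\mc U$
the map $\mc K\to p_1^*V$ is injective on fibers, so its cokernel is flat.
Hence $\mc U$ is one of the strata defined by $W$, the one with $F'=W$ and $F''$
torsion of length $m$. Lemma \ref{strata} gives $\pi:\mc U\to X$. Define open
subschemes
$$X^\circ:=\{K\in X\mid\Ext^1(K,W)=0\}\,,\qquad
\mc Q^\circ:=\pi^{-1}(X^\circ)\,.$$
By Lemma \ref{strata}(2), $\mc Q^\circ\to X^\circ$ is an affine bundle. Its rank is
\begin{equation}\label{rank}
\chi(K,W)=\chi(K,F)-\chi(K,F'')=\chi-nm\,.
\end{equation}
We now bound the complements of $X^\circ$ and $\mc Q^\circ$.

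\begin{lemma}\label{bound}
Let $G$ be a vector bundle of rank $s$. Then
$\dim\Quot(G,a,b)\leqslant sb+O(1)$. Moreover, a stratum $S$ defined by a proper
nonzero subbundle $G'$ satisfies
\begin{equation}\label{stratum bound}
\dim S\leqslant sb-(\rk F'')\,b'-(\rk K')\,b''+O(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
We induct on $s$. If $s=1$, a nonempty Quot scheme is either $C^{(b)}$ or the
point $F=G$. Let $s>1$, and let $G'$ and $G''=G/G'$ have ranks $s',s''>0$.
Riemann--Roch gives
$$\chi(K'',F')=(s''-a'')b'+a'b''+O(1)\,.$$
By Lemma \ref{strata}(1) and induction,
\begin{align*}
\dim S&\leqslant s'b'+s''b''+(s''-a'')b'+a'b''+O(1)\\
&=sb-a''b'-(s'-a')b''+O(1)\,,
\end{align*}
which is \eqref{stratum bound}. Since $b'$ and $b''$ are bounded below on nonempty
strata, every stratum has dimension at most $sb+O(1)$.
\end{proof}

\begin{proposition}\label{complements}
For $d\geqslant0$ we have
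$$\dim(X\setminus X^\circ)\leqslant nm-d+O(1)\,,\qquad
\dim(\mc Q\setminus\mc Q^\circ)\leqslant\chi-d+O(1)\,.$$
\end{proposition}

\begin{proof}
Fix a line bundle $A$ such that $W\otimes\omega_C^{-1}$ is a quotient of a direct
sum of copies of $A$. If $K\in X\setminus X^\circ$, then
$\Hom(W\otimes\omega_C^{-1},K)\neq0$ by Serre duality. So $K$ contains the image
of some nonzero $\sigma:A\to V$.

Fix such a $\sigma$, and let $M\subset V$ be the saturation of its image. The length
$\deg M-\deg A$ of $M/\sigma(A)$ is at most a constant $c$ independent of $\sigma$
and $d$. If $K\supset\sigma(A)$, then $M/(K\cap M)$ has length at most $c$. That is,
$K$ lies in a stratum $X_j$ defined by $M$ with $j\geqslant m-c$. By Lemma
\ref{X_j}, such $K$ form a set of dimension at most $nm-m+c$. Consequently the
closed subset
$$\{(\sigma,K)\mid\sigma(A)\subset K\}\subset(\Hom(A,V)\setminus0)\times X$$
has dimension at most $nm-m+c+\dim\Hom(A,V)$. Its image in $X$ contains
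$X\setminus X^\circ$, and $m=d+O(1)$. This proves the first inequality.

By Lemma \ref{strata}(1) and \eqref{rank}, the fibers of $\pi:\mc U\to X$ have
dimension at most $\chi-nm+O(1)$. So the first inequality gives
$\dim(\mc U\setminus\mc Q^\circ)\leqslant\chi-d+O(1)$.

Finally, let $S\neq\mc U$ be another stratum of $\mc Q$ defined by $W$. On it
$t:=\rk(K\cap W)\geqslant1$. Since $\rk W=\rk F$, we also have $\rk F''=t$.
As $b'+b''=d$, inequality \eqref{stratum bound} gives
$$\dim S\leqslant(r-t)d+O(1)\leqslant\chi-d+O(1)\,.\qedhere$$
\end{proof}

\section{Picard group of $\mc Q$}

By Proposition \ref{complements}, there is an integer $d_0$, depending only on
$C$, $E$ and $k$, such that for all $d\geqslant d_0$ we have $m\geqslant3g+2$ and
\begin{equation}\label{large d}
\dim(X\setminus X^\circ)\leqslant nm-g-2\,,\qquad
\dim(\mc Q\setminus\mc Q^\circ)\leqslant\chi-g-2\,.
\end{equation}
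The extra $g$ is needed only in the next section.

\begin{theorem}\label{main}
Let $1\leqslant k\leqslant r-2$ and $d\geqslant d_0$. Then $\mc Q$ is an integral,
normal, locally factorial local complete intersection of dimension $\chi$, and
$\Phi_{\mc Q}$ is an isomorphism. In particular,
$$\Pic(\mc Q)\cong\Pic(\Pic^0(C))\times\Z\times\Z\,.$$
\end{theorem}

\begin{proof}
The open set $X^\circ$ is nonempty by \eqref{large d}. So the affine bundle
$\mc Q^\circ$ is smooth and irreducible, of dimension $\chi$ by \eqref{rank}.
By (A), every component of $\mc Q$ has dimension at least $\chi$, and so meets
$\mc Q^\circ$ by \eqref{large d}. Thus $\mc Q$ is irreducible of dimension $\chi$,
and a local complete intersection by (A). By (C), it is integral and normal, and
restriction to $\mc Q^\circ$ is injective on $\Pic(\mc Q)$.

Proposition \ref{Pic X}, \eqref{large d} and (B) give isomorphisms
$$\Pic(J)\times\Z\times\Z\xrightarrow{\ \Phi_X\ }\Pic(X)
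\xrightarrow{\ \sim\ }\Pic(X^\circ)\xrightarrow{\ \pi^*\ }\Pic(\mc Q^\circ)\,.$$
Over $\mc Q^\circ$, the projection $E\to V$ identifies the universal kernel of
$\mc Q$ with the pullback of the universal kernel of $X$. So the composite above
equals
$$\Pic(J)\times\Z\times\Z\xrightarrow{\ \Phi_{\mc Q}\ }\Pic(\mc Q)
\hookrightarrow\Pic(\mc Q^\circ)\,.$$
Both of these arrows are therefore isomorphisms, and $\mc Q$ is locally factorial
by (C). The last assertion follows from $J\cong\Pic^0(C)$.
\end{proof}

\begin{remark}
In \cite{GS} the answer is also written as $\Pic(M^s)\times\Z$, where $M^s$ is a
moduli space of stable bundles of rank $k$. In the range considered there, the two
forms agree by \cite{DN}. The lower bound on $d$ in \cite{GS} involves constants
that are only asserted to exist, and we do not compare it numerically with $d_0$.
\end{remark}

\section{Fibers of $\det$}

Fix $L\in J$. A subscript $L$ denotes the scheme theoretic fiber of $\det$ over
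$L$. As $J$ is smooth of dimension $g$, such a fiber is locally cut out by $g$
equations.

\begin{lemma}\label{X_L}
The scheme $X_L$ is irreducible of dimension $nm-g$. Its smooth locus $Y$ has
complement of codimension at least $2$, and
$\Pic(Y)=\Z\alpha\oplus\Z\lambda\cong\Z\times\Z$.
\end{lemma}

\begin{proof}
Fix a line subbundle $M\subset V$. On $X_j$ we have
$\det\mc K=\det\mc K'\otimes\det\mc K''$. If $j\leqslant g+1$, then
$m-j\geqslant2g+1$, so $C^{(m-j)}\to\Pic^{m-j}(C)$ is a projective bundle.
By Lemma \ref{X_j}, $X_{j,L}$ is then an affine bundle over a
$\mb P^{m-j-g}$-bundle over $\Quot(V/M,0,j)$. Hence it is smooth of dimension
$nm-g-j$, and irreducible for $j=0,1$. If $j\geqslant g+2$, then
$\dim X_{j,L}\leqslant\dim X_j\leqslant nm-g-2$. Every component of $X_L$ has
dimension at least $nm-g$, so $X_{0,L}$ is dense. Also $X_{0,L}\subset Y$, whatever
the choice of $M$.

The line bundle $L\otimes(\det W)^{-1}$ is very ample. Choose a reduced divisor
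$x_1+\cdots+x_m$ in its linear system, with $x_1\neq P$. Any choice of one
dimensional quotients of the fibers $V\vert_{x_i}$ gives a point $K\in X_L$.
Take a rational section of $V$ which is regular at each $x_i$ and nonzero in each
of these quotients. It generates a line subbundle surjecting onto $V/K$, and so
$K\in Y$. It follows that $Y$ contains a line $\ell$ as in the proof of Proposition
\ref{Pic X}. It also follows that $Y$ meets $X_{1,L}$, since we may choose quotients
of which exactly one kills $M$. As $X_{1,L}$ is irreducible, $X_L\setminus Y$ has
codimension at least $2$.

Now $X_{0,L}$ is an affine bundle over $\mb P^{m-g}$, so its Picard group is freely
generated by $\alpha$. Its complement in $Y$ contains just one prime divisor. Thus
$\Pic(Y)/\Z\alpha$ is cyclic, and the degree on $\ell$ shows as before that it is
freely generated by $\lambda$.
\end{proof}

\begin{theorem}\label{main L}
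Let $1\leqslant k\leqslant r-2$ and $d\geqslant d_0$. Then $\det:\mc Q\to J$ is flat.
For every $L\in J$, the fiber $\mc Q_L$ is an integral, normal, locally factorial
local complete intersection, and
$$\Pic(\mc Q_L)=\Z\alpha\oplus\Z\lambda\cong\Z\times\Z\,.$$
\end{theorem}

\begin{proof}
By \eqref{large d}, $Y\cap X^\circ$ has complement of codimension at least $2$ in
$Y$. The open subscheme $\Omega:=\pi^{-1}(Y\cap X^\circ)$ of $\mc Q_L$ is an affine
bundle over it. So $\Omega$ is smooth and irreducible of dimension $\chi-g$, and by
Lemma \ref{X_L} and (B) its Picard group is freely generated by $\alpha$ and
$\lambda$.

The set $\mc Q_L\setminus\Omega$ lies in the union of $\mc Q\setminus\mc Q^\circ$ and
$\pi^{-1}((X_L\setminus Y)\cap X^\circ)$. Both have dimension at most $\chi-g-2$, by
\eqref{large d} and Lemma \ref{X_L}. Every component of $\mc Q_L$ has dimension at
least $\chi-g$, so $\mc Q_L$ is irreducible of dimension $\chi-g$. Since $\mc Q$ is a
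local complete intersection, hence Cohen--Macaulay, the $g$ local equations of
$\mc Q_L$ form a regular sequence. Therefore $\mc Q_L$ is a local complete
intersection, and $\det$ is flat \cite[Theorem 23.1]{Mat}. Finally, $\alpha$ and
$\lambda$ are defined on all of $\mc Q_L$, so (C) applied to $\Omega\subset\mc Q_L$
gives the remaining assertions.
\end{proof}

\end{document}
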